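\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

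\begin{document}

\title[Critical memory decay for a walking droplet]{The critical memory decay for unique ergodicity of a walking droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic pilot-wave model of a walking droplet, a Langevin equation in $\rbb^d$ with a confining potential and a nonlinear memory force with kernel $K$. This model is known to have a unique invariant measure when $K$ decays exponentially. We prove that an invariant measure exists whenever $|K|$ has a bounded, nonincreasing, integrable majorant, and that it is unique whenever $K(t)=O(t^{-3/2})$. No smallness, sign or smoothness condition is placed on $K$. The exponent $3/2$ is optimal in every dimension $d\ge2$: we construct a completely monotone kernel, which is $O(t^{-\alpha})$ for all $\alpha<3/2$, for which a walker in a quartic potential has a continuum of invariant measures.
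\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A droplet bouncing on a vibrating bath can be propelled by the waves left by its own earlier impacts. Such ``walkers'' were first observed by Couder, Proti\`ere, Fort and Boudaoud \cite{Couder}, and their long-time statistics have attracted much attention because of their resemblance to those of quantum particles \cite{BushOza}. With random forcing, the stroboscopic model of Oza, Rosales and Bush \cite{ORB} for the position and velocity $(x,v)\in\rbb^{2d}$ takes the form
\begin{equation}\label{eq:main}
\begin{aligned}
\d x(t)&=v(t)\,\d t,\\
\d v(t)&=-v(t)\,\d t-\nabla U(x(t))\,\d t-\int_{-\infty}^t H(x(t)-x(s))K(t-s)\,\d s\,\d t+\d W(t).
\end{aligned}
\end{equation}
Here $U$ is an external potential, $H$ the pilot-wave force, $K$ the memory kernel and $W$ a standard Brownian motion. The mass and the noise strength have been normalized by rescaling time and space. The physical dimension is $d=2$.

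The ergodic theory of \eqref{eq:main} was initiated by Nguyen and Oza \cite{NO1}, within the path-space framework of \cite{ItoNisio,BM,HMN}. For $d=1$ and a potential that dominates $H$, they proved that there is exactly one invariant measure carried by slowly growing paths. In \cite{NO2} they obtained exponential mixing in $\rbb^d$ in the presence of singular potentials. Both papers require $K'\le-\delta K$, so that $K$ decays exponentially, as it does for viscously damped waves. It is remarked in \cite{NO1} that the Girsanov step of the uniqueness proof only needs the tail integral of $K$, with a small polynomial weight, to be square integrable, whereas the existence proof needs exponential decay. For $K(t)\sim t^{-\alpha}$, this square integrability amounts to $\alpha>3/2$. Since \eqref{eq:main} makes sense for every $\alpha>1$, one may ask how long the memory can be before the steady state ceases to exist or to be unique.

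The same question has a long history for chains of infinite order on a finite alphabet. There the role of $\int_n^\infty|K|$ is played by the $n$-th variation of the logarithm of the transition probability. Uniqueness holds if the variations are square summable \cite{JO}, if they are $o(n^{-1/2})$ \cite{JOP}, and if they are eventually at most $cn^{-1/2}$ with $c<2$ \cite{BCJO}. It is conjectured in \cite{BCJO} that uniqueness can fail for large $c$. Examples of non-uniqueness were given in \cite{BK,Hulse}, and with variations in $\ell^{2+\ep}$ in \cite{BHS}. The last construction relies on majority votes over windows of the past, a mechanism that the force in \eqref{eq:main}, being additive in the past, does not provide. The exponent $3/2$ also appears in critical \emph{linear} models without confinement \cite{AK,HS}.

In this paper we determine the critical exponent for \eqref{eq:main}. The hypotheses on $U$ and $H$ are slightly weaker than those of \cite{NO1}. In terms of a bound $|K(t)|\le C(1+t)^{-\alpha}$, the results are as follows.
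\begin{itemize}
\item If $\alpha>1$, an invariant measure exists (Theorem~\ref{thm:existence}).
\item If $\alpha\ge3/2$, it is unique (Theorem~\ref{thm:unique}). This includes the endpoint $\alpha=3/2$ with an arbitrary constant $C$, in contrast with what is conjectured for general chains.
\item If $\alpha<3/2$ and $d\ge2$, uniqueness can fail (Theorem~\ref{thm:nonunique}).
\end{itemize}
We do not address convergence rates or singular potentials, and the case $d=1$, $\alpha<3/2$ is not settled; see Remark~\ref{rem:d=1}.

At the endpoint, the Girsanov cost of exchanging one past for another on $[0,T]$ is of order $\log T$, so the infinite-horizon argument of \cite{BM,NO1} is unavailable. We use instead a balance between cost and entropy, in the spirit of \cite{Thouless,JOP,BCJO}. A stationary process has an interface between two phases of length $T$ at a given time with probability $O(1/T)$, while two distinct phases would produce one with probability at least $T^{-c}$. A direct estimate gives $c<1$ only for small kernels. To remove this restriction, we use the additive form of the memory to show that an ergodic phase forgets its past at most dyadic scales. At those scales the phase sustains itself, and the Girsanov cost need not be paid.

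The counterexample breaks rotational symmetry. Its kernel is a sum of exponentials with widely separated time scales, which are added one at a time, as in the multiscale constructions of \cite{Dyson,BK}. At each scale, the direction of the averaged position behaves like a diffusion on the circle, which a very weak force from the next scale suffices to pin. The averaging is carried out with perturbed test functions \cite{PSV}.

Section~\ref{sec:results} contains the assumptions and the statements, and Section~\ref{sec:moment} the moment bounds. Existence and uniqueness are proved in Section~\ref{sec:eu}. The counterexample is constructed in Section~\ref{sec:example}. The Appendix treats well-posedness and a form of Girsanov's Theorem.

\section{Assumptions and main results}\label{sec:results}

Paths are denoted by $\xi=(x,v)$, and all spaces of continuous paths carry the topology of locally uniform convergence. On $C(\rbb;\rbb^{2d})$, we write $\theta_t\xi=\xi(t+\cdot)$ for the shift and $\F_J$ for the $\sigma$-algebra generated by $\xi|_J$. The norm of $L^q(\P)$ is $\|\cdot\|_q$, and $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$.

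\begin{assumption}\label{as:K}
$K:[0,\infty)\to\rbb$ is bounded and Borel, and $K_*(t)=\sup_{s\ge t}|K(s)|$ is integrable.
\end{assumption}

\begin{assumption}\label{as:H}
$H:\rbb^d\to\rbb^d$ is continuous, and $|H(x)|\le a_H(1+|x|^p)$ for some $a_H>0$ and $p\ge0$.
\end{assumption}

\begin{assumption}\label{as:U}
$U\in C^1(\rbb^d;[1,\infty))$, and for some $a_1,a_2,a_3>0$,
\[
x\cdot\nabla U(x)\ge a_1U(x)-a_2,\qquad U(x)\ge a_3|x|^2,\qquad \lim_{|x|\to\infty}\frac{|x|^{2p}}{U(x)}=0.
\]
\end{assumption}

\begin{remark}
The hypotheses of \cite{NO1} imply these three assumptions. In particular, one may take a harmonic potential and the Bessel force $H(x)=\pm\mathrm{J}_1(|x|)x/|x|$.
\end{remark}

The phase space is
\[
\Cc_K=\Big\{\xi\in C((-\infty,0];\rbb^{2d}):\int_{-\infty}^0|x(s)|^pK_*(-s)\,\d s<\infty\Big\}.
\]
As the coefficients are merely continuous, solutions are understood in the probabilistically weak sense.

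\begin{proposition}\label{prop:wp}
Under Assumptions~\ref{as:K}--\ref{as:U}, for each $\xi_0\in\Cc_K$ there is a solution of \eqref{eq:main} on $[0,\infty)$ with past $\xi_0$, and it is unique in law. The process $(\theta_t\xi)|_{(-\infty,0]}$, $t\ge0$, is Markov on $\Cc_K$.
\end{proposition}

Let $Q(\xi_0,\cdot)$ be the law of this solution on $C(\rbb;\rbb^{2d})$. An \emph{invariant measure} is a probability measure $\mu$ on $\Cc_K$ that is invariant for the Markov process. We identify it with the shift-invariant law $\int Q(\xi_0,\cdot)\mu(\d\xi_0)$. Finally, the energy is
\[
\Phi(x,v)=U(x)+\tfrac12|v|^2 .
\]

\begin{theorem}\label{thm:existence}
Under Assumptions~\ref{as:K}--\ref{as:U}, equation \eqref{eq:main} has an invariant measure. Under every invariant measure, $\sup_{[0,1]}\Phi(\xi)$ has finite moments of all orders, and almost surely $|\xi(t)|=o(|t|^\varrho)$ as $|t|\to\infty$ for all $\varrho>0$.
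\end{theorem}

\begin{theorem}\label{thm:unique}
Let $d\ge1$ and let Assumptions~\ref{as:K}--\ref{as:U} hold. If
\begin{equation}\label{eq:3/2}
\sup_{t\ge0}\,(1+t)^{3/2}|K(t)|<\infty,
\end{equation}
then \eqref{eq:main} has exactly one invariant measure.
\end{theorem}

The next result shows that no smaller exponent can be used in \eqref{eq:3/2}.

\begin{theorem}\label{thm:nonunique}
There is a completely monotone kernel $K$, with $\sup_{t\ge0}(1+t)^{\alpha}K(t)<\infty$ for every $\alpha<3/2$, that has the following property. Let $d\ge2$ and
\[
H(x)=x,\qquad U(x)=1+\tfrac14\big(x_1^2+x_2^2-\|K\|_{L^1}\big)^2+\tfrac14\sum_{l>2}x_l^4,
\]
so that Assumptions~\ref{as:K}--\ref{as:U} hold. Then there is $m_\infty>0$ such that every vector of length $m_\infty$ in $\rbb^2$ is the mean of $(x_1(0),x_2(0))$ under some invariant measure of \eqref{eq:main}.
\end{theorem}

\begin{remark}\label{rem:d=1}
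The kernel of Theorem~\ref{thm:nonunique} is not a pure power. We do not know whether, under Assumption~\ref{as:U}, uniqueness can fail when $d=1$ or when $K$ is a pure power.

The proof of Theorem~\ref{thm:unique} uses Assumption~\ref{as:U} only to exclude explosion and to obtain an invariant measure and moment bounds. It therefore shows that any non-explosive equation satisfying Assumption~\ref{as:H} and \eqref{eq:3/2} has at most one invariant measure with finite moments. In this form the result is sharp also for $d=1$ and pure powers, by a linear example of the type studied in \cite{AK,HS}. Take $U\equiv1$, $H(x)=x$ and $K(t)=(1+t)^{-\alpha}$ with $1<\alpha<3/2$. The Laplace symbol of the equation is
\[
P(z)=z\Big(z+1+\frac1{\Gamma(\alpha)}\int_0^\infty\frac{s^{\alpha-2}e^{-s}}{s+z}\,\d s\Big).
\]
On $\operatorname{Re}z\ge0$ we have $\operatorname{Re}(s+z)^{-1}\ge s(s+|z|)^{-2}$, whence $|P(z)|\ge c\max\{|z|^{\alpha-1},|z|^2\}$. By the Paley--Wiener Theorem, $1/P$ is the Laplace transform of some $G\in H^1_0(0,\infty)$. Then $x(t)=a+\int_{-\infty}^tG(t-s)\,\d W(s)$ is a stationary solution for every $a\in\rbb$.
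\end{remark}

\section{Moment bounds of the solutions}\label{sec:moment}

Below, $c$ and $C$ are positive constants whose values may change between lines. It is convenient to treat the memory as a general progressively measurable force $F$ in
\begin{equation}\label{eq:F}
\d x=v\,\d t,\qquad \d v=\big(-v-\nabla U(x)+F\big)\d t+\d W .
\end{equation}
Let $\Psi=\Phi+\lambda x\cdot v$. Its It\^o drift is
\[
-(1-\lambda)|v|^2-\lambda x\cdot\nabla U-\lambda x\cdot v+\tfrac d2+(v+\lambda x)\cdot F .
\]
Since $\lambda|x\cdot v|\le\frac14|v|^2+\lambda^2|x|^2$, Assumption~\ref{as:U} lets us fix $\lambda,\gamma_0>0$ such that $\frac12\Phi\le\Psi\le2\Phi$ and
\begin{equation}\label{eq:Psi}
\d\Psi\le\big[-8\gamma_0\Psi+C(1+|F|^2)\big]\d t+(v+\lambda x)\cdot\d W .
\end{equation}
In \cite{NO1}, a weighted norm of the past is added to $\Psi$, which is where exponential decay enters. We close a convolution inequality instead.

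\begin{lemma}\label{lem:moment}
Let $\xi$ solve \eqref{eq:F} from a deterministic point, with
\[
|F(t)|\le a(1+|x(t)|^p)+\int_0^tk(t-s)|x(s)|^p\,\d s+r(t).
\]
Here $k,r\ge0$ are deterministic, and $\int_0^\infty e^{\gamma t}k(t)\,\d t\le a$ and $r(t)\le r_0e^{-\gamma t}$ for some $\gamma\in[0,\gamma_0]$. Then $\xi$ does not explode, and for $q\ge2$,
\begin{equation}\label{eq:moment}
\|\Phi(\xi(t))^{1/2}\|_q\le C_q\Big[1+e^{-\gamma t}\big(\Phi(\xi(0))^{1/2}+r_0\big)\Big],
\end{equation}
where $C_q$ depends only on $q,a,p,d$ and $U$. If $r(t)\to0$, then $\limsup_{t\to\infty}\|\Phi(\xi(t))^{1/2}\|_q\le C_q$.
\end{lemma}

\begin{proof}
Let $Y=\Psi(\xi)^{1/2}$, and let $\sigma_n$ be the first time that $Y\ge n$. By \eqref{eq:Psi} and Young's inequality, the drift of $Y^q$ is at most $-2q\gamma_0Y^q+C_q(1+|F|^q)$. Hence
\begin{equation}\label{eq:stopped}
\E\big[e^{2q\gamma_0(t\wedge\sigma_n)}Y(t\wedge\sigma_n)^q\big]\le Y(0)^q+C_q\int_0^te^{2q\gamma_0s}\big(1+\|F(s)1_{s<\sigma_n}\|_q^q\big)\d s .
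\end{equation}
Put $\omega(t)=1+e^{-\gamma t}(Y(0)+r_0)$ and $S_n=\sup_t\|Y(t)1_{t<\sigma_n}\|_q/\omega(t)\le n$. For each $\eta>0$ we have $|x|^p\le\eta Y+C_\eta$. Moreover, $\omega(s)\le e^{\gamma(t-s)}\omega(t)$ for $s\le t$. It follows that
\[
\|F(t)1_{t<\sigma_n}\|_q\le(C_\eta+2a\eta S_n)\,\omega(t),
\]
and \eqref{eq:stopped} yields $S_n\le C_q(C_\eta+2a\eta S_n)$. For small $\eta$, this bounds $S_n$ independently of $n$. Then \eqref{eq:stopped} gives $\P(\sigma_n\le t)\to0$, and \eqref{eq:moment} follows. If $r(t)\to0$, the finite number $S=\limsup_t\|Y(t)\|_q$ satisfies $\limsup_t\|F(t)\|_q\le C_\eta+2a\eta S$ by dominated convergence. So $S$ obeys the same inequality as $S_n$.
\end{proof}

The lemma applies to \eqref{eq:main} with any past $\xi_0\in\Cc_K$, with $\gamma=0$, $k=C|K|$ and
\[
r(t)=C\int_{-\infty}^0|x_0(s)|^pK_*(t-s)\,\d s,
\]
which decreases to $0$. We also record that, by \eqref{eq:Psi} and Burkholder's inequality,
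\begin{equation}\label{eq:sup}
\Big\|\sup_{[t,t+1]}\Phi(\xi)\Big\|_q\le C_q\sup_{s\in[t,t+1]}\big(\|\Phi(\xi(s))\|_q+\|F(s)\|_{2q}^2\big),\qquad q\ge2 .
\end{equation}

\section{Existence and uniqueness of the invariant measure}\label{sec:eu}

\subsection{Existence of invariant probability measures}

The following compactness lemma will be used again in Section~\ref{sec:example}.

\begin{lemma}\label{lem:limit}
Let $\xi_n$ be continuous processes on $\rbb$ such that $\xi_n$ solves \eqref{eq:main} on $[-n,\infty)$ with an additional force $e_n$. Suppose that for every $q$,
\[
\sup_{n,t}\|\Phi(\xi_n(t))\|_q<\infty\quad\text{and}\quad\lim_{n\to\infty}\sup_t\|e_n(t)\|_q=0 .
\]
Then the laws of the $\xi_n$ are tight, and every shift-invariant limit point is an invariant measure.
\end{lemma}

\begin{proof}
The memory forces are bounded in every $L^q(\P)$, uniformly in $n$ and $t$. By \eqref{eq:sup} and the continuity of $\nabla U$, the drift of $v_n$ is bounded in probability in $L^2(J)$ for each compact interval $J$. Hence $(\xi_n,W_n)$ is tight, where $W_n$ is the driving noise normalized by $W_n(0)=0$.

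Let $(\xi,W)$ be a limit point. The increments of $W$ after time $t$ are Brownian and independent of $\xi|_{(-\infty,t]}$ and of the earlier increments. The moment bounds pass to $\xi$, so its past lies in $\Cc_K$. The part of the memory integral with $t-s\le L$ is a continuous function of the path. The rest is at most $C\int_L^\infty|K|$ in $L^1(\P)$, both for $\xi_n$ and for $\xi$. Letting $n\to\infty$ and then $L\to\infty$ in the integrated equation shows that $(\xi,W)$ solves \eqref{eq:main}. By uniqueness in law, the conditional law of $\xi$ given its past is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\xi$ be the solution with zero past, and let $\tau_n$ be independent of it and uniform on $[n,2n]$. By Lemma~\ref{lem:moment}, Lemma~\ref{lem:limit} applies to $\xi_n=\theta_{\tau_n}\xi$. The laws of $\xi_n$ and $\theta_t\xi_n$ differ by at most $|t|/n$ in total variation, so every limit point is shift-invariant. This proves existence.

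Now let $\mu$ be any invariant measure. For $L>0$, invariance, Fatou's Lemma and the last assertion of Lemma~\ref{lem:moment} give
\[
\mu\big(\Phi(\xi(0))^{q/2}\wedge L\big)\le\int\limsup_{t\to\infty}\E_{\xi_0}\big[\Phi(\xi(t))^{q/2}\wedge L\big]\mu(\d\xi_0)\le C_q^q .
\]
We let $L\to\infty$ and conclude with \eqref{eq:sup} and the Borel--Cantelli Lemma.
\end{proof}

\subsection{Uniqueness of invariant probability measures}

In this subsection we assume \eqref{eq:3/2}. For finite measures, we say that $\Gamma\le\Gamma'+\eta$ on a $\sigma$-algebra if $\Gamma(A)\le\Gamma'(A)+\eta$ for all its events $A$. When $\Gamma$ is a probability measure, this means that $\Gamma\wedge\Gamma'$ has mass at least $1-\eta$. We will also use the following fact about a shift-invariant probability measure $\mu$:
\begin{equation}\label{eq:interface}
\text{if }E\cap\theta_t^{-1}E=\emptyset\text{ for all }t\in[t_*,T],\quad\text{then}\quad\mu(E)\le t_*/T .
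\end{equation}
Indeed, the events $\theta_{it_*}^{-1}E$, for integers $0\le i\le T/t_*$, are disjoint.

The proof of Theorem~\ref{thm:unique} rests on two lemmas. The first is a version of Girsanov's Theorem and is proved in the Appendix.

\begin{lemma}\label{lem:girsanov}
Let $\widehat\Gamma$ be the law of a process with past in $\Cc_K$ that solves \eqref{eq:main} on $[0,T]$ with an additional progressively measurable force $\Delta$, where $\int_0^T|\Delta|^2<\infty$ a.s. Let $\Gamma$ be the law of the solution of \eqref{eq:main} whose past has the same distribution. For $D>0$, put $\eta=\P(\int_0^T|\Delta|^2>D)$. Then, on $\F_{(-\infty,T]}$,
\begin{align}
\widehat\Gamma&\le e^D\Gamma+e^{-D/8}+\eta,\label{eq:G1}\\
\Gamma&\le e^D\widehat\Gamma+e^{-D/8}+e^D\eta.\label{eq:G2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:scales}
Let $\mu$ be an ergodic invariant measure, and set
\[
b_k=\int\sup_{A\in\F_{[2^k,3\cdot2^k]}}|Q(\xi_0,A)-\mu(A)|\,\mu(\d\xi_0).
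\]
Then $\frac1n\sum_{k<n}b_k^2\to0$ as $n\to\infty$.
\end{lemma}

We need to join the past of one stationary solution $X=(x,v)$ to the future of another, $X'=(x',v')$. We assume that $X'$ solves \eqref{eq:main} in a filtration for which $X|_{(-\infty,0]}$ is known at time $0$. Let $\chi$ be the cubic polynomial with $(\chi,\dot\chi)(0)=X(0)-X'(0)$ and $(\chi,\dot\chi)(1)=0$. The \emph{glued path} $X\vee X'$ equals $X$ on $(-\infty,0]$, $X'+(\chi,\dot\chi)$ on $[0,1]$, and $X'$ on $[1,\infty)$. It solves \eqref{eq:main} with an additional force $\Delta$ that is a.s. locally bounded. For $t\ge1$, the moment bounds of Theorem~\ref{thm:existence} give $\|\Delta(t)-\Delta_0(t)\|_2\le Ct^{-3/2}$, where
\begin{equation}\label{eq:Delta0}
\Delta_0(t)=\int_{-\infty}^0\big[H(x'(t)-x(s))-H(x'(t)-x'(s))\big]K(t-s)\,\d s .
\end{equation}

We first deduce the theorem, and prove Lemma~\ref{lem:scales} afterwards.

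\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Under a shift-invariant law, every shift-invariant event agrees a.s. with an event of $\F_{(-\infty,0]}$. Hence the ergodic components of an invariant measure are invariant measures. Suppose that $\mu\ne\nu$ are two ergodic ones. Choose a bounded $\F_{[-\ell,0]}$-measurable function $f$ with $\mu(f)=1$ and $\nu(f)=-1$, and write $f_s=f\circ\theta_s$. Fix $B>\mu(|x(0)|^{2p})+\nu(|x(0)|^{2p})$.

\smallskip
\emph{Step 1: tame paths.} Let $t_k=3\cdot2^k$ and $J_k=[2\cdot2^k,t_k]$, so that $J_{k+1}=t_k+[2^k,3\cdot2^k]$. Define
\begin{align*}
A_k&=\Big\{\int_{t_k}^{t_{k+1}}|x|^{2p}\le Bt_k,\ \text{ and }\int_{t_k}^tf_s\,\d s\ge t-\tfrac54t_k\text{ for all }t\in[t_k,t_{k+1}]\Big\},\\
G_k&=\Big\{\int_{-u}^u|x|^{2p}\le2Bu\text{ for all }u\ge t_k\Big\}\cap\bigcap_{l\ge k}A_l .
\end{align*}
By Birkhoff's Theorem, $\mu(G_k)\uparrow1$. Let $k_0$, with $2^{k_0}\ge\ell$, be an integer to be fixed in Step 3. For $k\ge k_0$, we call a path \emph{$k$-tame} if it lies in $A_l$ for $k_0\le l<k$ and satisfies
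\[
\int_0^{t_{k_0}}|x|^{2p}\le Bt_{k_0},\qquad\int_{-u}^0|x|^{2p}\le Bu\ \text{ and }\int_{-u}^0f_s\,\d s<0\quad\text{for all }u\ge t_{k_0}.
\]
On an $n$-tame path, $\int_0^tf_s\,\d s\ge\frac12t_l-(1+\sup|f|)t_{k_0}$ whenever $t\in[t_l,t_{l+1}]$ and $k_0\le l<n$. So there is $t_*$, independent of $n$, such that $n$-tame paths satisfy $\int_{-t}^0f_s\,\d s<0<\int_0^tf_s\,\d s$ for all $t\in[t_*,t_n]$. By \eqref{eq:interface},
\begin{equation}\label{eq:upper}
\nu(n\text{-tame})\le t_*2^{-n}.
\end{equation}
We will contradict this bound. Say that $\mathsf P(k,a,M)$ holds if there is a probability measure $\Gamma$ on $\F_{(-\infty,t_k]}$, carried by $k$-tame paths, such that
\[
a\Gamma\le\nu\ \text{ on }\F_{(-\infty,t_k]},\qquad\Gamma\le M\mu\ \text{ on }\F_{J_k}.
\]

\smallskip
\emph{Step 2: two continuations.} Suppose that $\Gamma$ is as in $\mathsf P(k,a,M)$. Let $\Gamma^+$ be its continuation after $t_k$ by the dynamics \eqref{eq:main}. Then $a\Gamma^+\le\nu$.

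For the second continuation, sample $X\sim\Gamma$. Then sample a path $Y$ from $\mu$ conditioned on $Y|_{J_k}=X|_{J_k}$. The law of $Y$ has an $\F_{J_k}$-measurable density, at most $M$, with respect to $\mu$. In particular, $Y$ solves \eqref{eq:main} after $t_k$, also in the filtration enlarged by $X$. Let $\widehat\Gamma$ be the law of the path that equals $X$ before $t_k$ and $Y$ afterwards. By stationarity and the definition of $b_k$,
\begin{equation}\label{eq:forget}
\widehat\Gamma\le\mu+Mb_k\quad\text{on }\F_{J_{k+1}} .
\end{equation}
This path solves \eqref{eq:main} after $t_k$ with an additional force $\Delta$, which only involves times $s\le\frac23t_k$. For such $s$ and $t\ge t_k$, we have $t-s\ge(t+|s|)/5$. Let $x$ and $y$ be the position components of $X$ and $Y$. On $\{Y\in G_k\}$, tameness of $X$ and \eqref{eq:3/2} give
\[
|\Delta(t)|\le C\int_{-\infty}^{t_k}\frac{1+|y(t)|^p+|x(s)|^p+|y(s)|^p}{(t+|s|)^{3/2}}\,\d s\le C\,\frac{1+|y(t)|^p}{\sqrt t}.
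\]
Hence there is a constant $D\ge24$, depending only on $B$, $H$ and $K$, such that
\begin{equation}\label{eq:cost}
\int_{t_l}^{t_{l+1}}|\Delta|^2\le D\quad\text{for all }l\ge k,\text{ on }\{Y\in G_k\}.
\end{equation}
Note that $e^{-D/8}<1/20$.

\smallskip
\emph{Step 3: initialization.} Call $k$ \emph{good} if $b_k\le e^{-2D}/80$. By Lemma~\ref{lem:scales}, the good integers have density one. Let $X\sim\nu$ and $X'\sim\mu$ be independent. We fix a good $k_0$ so large that $\mu(G_{k_0}^c)\le e^{-2D}/80$ and that $X\vee X'$ is $k_0$-tame with probability at least $3/4$.

The law of $X\vee X'$ equals $\mu$ on $\F_{J_{k_0}}$. By \eqref{eq:G1}, it is at most $C\nu+1/4$ on $\F_{(-\infty,t_{k_0}]}$ for some $C$. Taking its minimum with $C\nu$, restricting to tame paths and normalizing, we obtain $\mathsf P(k_0,a_0,2)$ for some $a_0>0$.

\smallskip
\emph{Step 4: propagation.} Let $k\ge k_0$ and $M\le4e^D$. We claim that $\mathsf P(k,a,M)$ implies
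\begin{align}
&\mathsf P\big(k',\tfrac12e^{-D(k'-k)}a,\,2M\big)&&\text{for every }k'>k,\label{eq:pay}\\
&\mathsf P\big(k+1,\tfrac23a,\,2e^D\big)&&\text{if $k$ is good}.\label{eq:free}
\end{align}
In both cases $\P(Y\notin G_k)\le e^{-D}/20$.

By \eqref{eq:G1} and \eqref{eq:cost}, $\widehat\Gamma\le e^{D(k'-k)}\Gamma^++1/10$ on $\F_{(-\infty,t_{k'}]}$. The restriction of $\widehat\Gamma\wedge e^{D(k'-k)}\Gamma^+$ to $k'$-tame paths therefore has mass at least $1/2$. It is at most $M\mu$ on $\F_{J_{k'}}$. Normalizing it proves \eqref{eq:pay}.

By \eqref{eq:G2} and \eqref{eq:cost}, $\Gamma^+\le e^D\widehat\Gamma+1/10$ on $\F_{(-\infty,t_{k+1}]}$. Thus $\Gamma^+(A_k^c)\le3/20$. If $k$ is good, \eqref{eq:forget} also gives $\Gamma^+\le e^D\mu+3/20$ on $\F_{J_{k+1}}$. After removing mass at most $3/10$ from $\Gamma^+$, we are left with a measure on $(k+1)$-tame paths that is at most $e^D\mu$ on $\F_{J_{k+1}}$. Normalizing it proves \eqref{eq:free}.

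\smallskip
Starting from $k_0$, we apply \eqref{eq:free} at every good integer, and cross each maximal run of other integers by a single application of \eqref{eq:pay}. Then $M$ never exceeds $4e^D$. For good $n$, we obtain
\[
\nu(n\text{-tame})\ge a_0\,(2/3)^n\,(2e^D)^{-o(n)},
\]
which contradicts \eqref{eq:upper} as $n\to\infty$.
\end{proof}

It remains to prove Lemma~\ref{lem:scales}. Since $K$ may oscillate, we first have to rule out periodic components of $\mu$. By continuity of $H$ and uniform integrability,
\begin{equation}\label{eq:UC}
\|H(Z)-H(Z')\|_2\to0\quad\text{as}\quad\|Z-Z'\|_2\to0,
\end{equation}
uniformly over $Z,Z'$ in a bounded subset of $L^{4p+2}(\P)$.

\begin{lemma}\label{lem:wm}
Every ergodic invariant measure $\mu$ is weakly mixing.
\end{lemma}

\begin{proof}
Otherwise there are $\omega\ne0$ and $\phi$ with $|\phi|=1$ and $\phi\circ\theta_t=e^{\ii\omega t}\phi$. Choose a bounded complex $\F_{[-\ell,\ell]}$-measurable $f$ with $a=\mu(f\bar\phi)\neq0$, and put $S(s,t)=\int_s^te^{-\ii\omega r}f\circ\theta_r\,\d r$.

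Let $X\sim\mu$ and $X'=\theta_\ep X$, where $0<\ep<2\pi/|\omega|$. Let $\widehat\Gamma$ be the law of $X\vee X'$. By Birkhoff's Theorem for $f\bar\phi$, along the glued path $S(-t,0)/t\to a\phi(X)$, while $S(0,t)/t$ and $S(t,2t)/t$ tend to $ae^{\ii\omega\ep}\phi(X)$. Let $b=\frac12|a||e^{\ii\omega\ep}-1|$. For $t_*$ large enough, the events
\[
E_T=\big\{|S(0,t)-S(t,2t)|<bt\le|S(-t,0)-S(0,t)|\ \text{ for all }t\in[t_*,T]\big\}
\]
satisfy $\widehat\Gamma(E_T)\ge3/4$ for all $T$. On the other hand, $\mu(E_T)\le t_*/T$ by \eqref{eq:interface}.

By \eqref{eq:Delta0}, \eqref{eq:UC} and \eqref{eq:3/2}, we have $\|\Delta_0(t)\|_2\le\delta(\ep)t^{-1/2}$, where $\delta(\ep)\to0$ as $\ep\to0$. We apply \eqref{eq:G1} on $[0,3T]$ with $D=\frac12\log T$. With Markov's inequality, this gives
\[
\tfrac34\le t_*T^{-1/2}+C\delta(\ep)^2+o(1),\qquad T\to\infty,
\]
where $C$ is an absolute constant. This is false for small $\ep$.
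\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Let $X,X'\sim\mu$ be independent, and let $\widehat\Gamma$ be the law of $X\vee X'$. We first show that
\begin{equation}\label{eq:o}
\|\Delta_0(t)\|_2=o(t^{-1/2}).
\end{equation}
For $a\in\rbb^d$, let $h_a(s)=H(a-x(s))-\E H(a-x(0))$ and $c_a(u)=\E[h_a(0)\cdot h_a(u)]$. The function $c_a$ is bounded, and $\frac1T\int_0^T|c_a|\to0$ by Lemma~\ref{lem:wm}. Consequently,
\begin{align*}
t\,\E\Big|\int_{-\infty}^0h_a(s)K(t-s)\,\d s\Big|^2&\le Ct\int_0^\infty|c_a(u)|\int_t^\infty\frac{\d s}{s^{3/2}(s+u)^{3/2}}\,\d u\\
&\le C\int_0^\infty\frac{|c_a(tu)|}{(1+u)^{3/2}}\,\d u\longrightarrow0 .
\end{align*}
The same holds with $x'$ in place of $x$. This proves \eqref{eq:o} if $x'(t)$ in \eqref{eq:Delta0} is replaced by a constant, and hence if it is replaced by its rounding to a fixed finite grid. By \eqref{eq:UC}, a sufficiently large and fine grid makes the rounding error an arbitrarily small multiple of $t^{-1/2}$. So \eqref{eq:o} holds.

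Thus $\int_0^T|\Delta|^2=o(\log T)$ in probability. Fix $\eta\in(0,\frac12)$. By \eqref{eq:G1}, for large $n$ we have $\widehat\Gamma\le e^{\eta n}\mu+\eta$ on $\F_{(-\infty,2^{n+2}]}$. On this $\sigma$-algebra, $\widehat\Gamma$ is therefore within $\eta$ in total variation of $\rho\mu$, for a probability density $\rho\le2e^{\eta n}$. Put
\[
\rho_k=2^{-k}\sum_{i=0}^{2^k-1}\rho\circ\theta_i,\qquad\delta_k=\|\rho_k-\rho_k\circ\theta_{2^k}\|_{L^1(\mu)} .
\]
The density $\rho_{k+1}$ is the average of $\rho_k$ and $\rho_k\circ\theta_{2^k}$, which have the same entropy. So $\mu(\rho_k\log\rho_k)-\mu(\rho_{k+1}\log\rho_{k+1})$ is the average of their relative entropies with respect to $\rho_{k+1}$. By Pinsker's inequality, this is at least $\delta_k^2/8$. Hence
\[
\sum_k\delta_k^2\le8\mu(\rho\log\rho)\le8(\eta n+\log2).
\]

Let $k<n$, and restrict all measures to $\F_{(-\infty,0]}\vee\F_{[2^k,3\cdot2^k]}$. For $i\ge0$, the measure $(\rho\circ\theta_i)\mu$ is within $\eta$ of the law of two independent copies of $\mu$ glued on $[i,i+1]$. For $i<2^k$, that law is the product of the two marginals of $\mu$. For $i\ge3\cdot2^k$, it is $\mu$ itself. The total variation distance between these two measures is $b_k$. Therefore
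\[
b_k\le2\eta+\tfrac12\|\rho_k-\rho_k\circ\theta_{3\cdot2^k}\|_{L^1(\mu)}\le2\eta+\tfrac32\delta_k .
\]
It follows that $\limsup_n\frac1n\sum_{k<n}b_k^2\le8\eta^2+36\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{An example with a continuum of invariant measures}\label{sec:example}

\subsection{Construction of the kernel}

We work in $\rbb^2\cong\mathbb C$. Let $V(x)=1+\frac14|x|^4$. In this section, $\Phi$, $\Psi$ and $\gamma_0$ are those associated with the potential $V$. The kernel will be
\begin{equation}\label{eq:kernel}
K(t)=\sum_{j\ge1}\frac{\ep_j}{T_j}e^{-t/T_j}.
\end{equation}
For $j\ge0$, we keep its first $j$ terms and replace the others by a constant force $\ep_{j+1}w$, where $w\in\rbb^2$. This leads to the following Markov system $\mathsf S_j(w)$ for $y=(x,v,z_1,\dots,z_j)$:
\begin{equation}\label{eq:Sj}
\begin{aligned}
\d x&=v\,\d t,\qquad T_l\,\d z_l=(x-z_l)\,\d t\quad(1\le l\le j),\\
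\d v&=\Big(-v-\nabla V(x)+\sum_{l\le j}\ep_lz_l+\ep_{j+1}w\Big)\d t+\d W .
\end{aligned}
\end{equation}
We denote its semigroup by $P^w_{j,t}$. The system is covariant under $O(2)$ acting simultaneously on $y$ and $w$.

We begin by choosing $\ep_1$. For $j=0$ and the force $se_1$, the Gibbs density proportional to $\exp(-|v|^2-2V(x)+2sx_1)$ is invariant. The mean $F_0(s)$ of $x_1$ satisfies $F_0(0)=0$ and $F_0'(s)=2\Var(x_1)>0$. After rescaling $x$ by $s^{1/3}$, Laplace's method gives $F_0(s)\sim s^{1/3}$ and $F_0'(s)\sim\frac13s^{-2/3}$ as $s\to\infty$. So $F_0(s)/s$ is positive and continuous on $[0,\infty)$, tends to zero, and has negative derivative for large $s$. We fix $\ep_1$ so large that $F_0(\ep_1r)/r-1$ has exactly one zero $m_0$ on $[0,\infty)$, and that this zero is positive and simple.

The other parameters depend on a large integer $n_0$. We set
\[
\beta_j=(n_0+j)^2,\qquad\Lambda_j=e^{(n_0+j)^5},\qquad N_j=e^{(n_0+j)^6},
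\]
and for $j\ge1$,
\begin{equation}\label{eq:param}
T_j=N_j/\ep_j^2,\qquad M_j=\ep_jT_j,\qquad\ep_{j+1}=\beta_j/M_j=\beta_j\ep_j/N_j .
\end{equation}
We also put $M_0=0$ and $T_0=1/(2\gamma_0)$. For large $n_0$, we have $\ep_{j+1}\le\ep_j/2$, $T_{j+1}\ge2T_j$ and $M_{j+1}\ge\max\{4M_j,1\}$.

\emph{From now on, all constants are independent of $j$ and $n_0$, and $o(1)$ denotes a quantity that tends to zero as $n_0\to\infty$, uniformly in $j$.}

We need two a priori estimates. Let
\[
\V_j(y)=\Phi(x,v)^{1/2}+\sum_{l\le j}(2^{-l}+2^{l-j})|z_l| ,
\]
and note that $\V_j\le2\V_{j+1}$. Along \eqref{eq:Sj}, we have $\frac{\d}{\d t}M_l|z_l|^2\le\ep_l(|x|^2-|z_l|^2)$. We combine this with \eqref{eq:Psi} and take $\Wc_j=c(\Psi+C\sum_{l\le j}M_l|z_l|^2)$, with $C$ large and then $c$ small. For all $w\in\rbb^2$, this function satisfies
\begin{equation}\label{eq:W}
0\le\Wc_j\le C(1+M_j)\V_j^2,\qquad\text{drift of }\Wc_j\le-|x|^2+\tfrac12|w|^2+C_1 .
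\end{equation}
We fix $R\ge4m_0+2$ with $(R-2)^2\ge4(C_1+2)$. Next, we apply Lemma~\ref{lem:moment} with $p=1$ and $\gamma=1/(2T_j)$, and solve the linear equations for the $z_l$. For $|w|\le R$, this gives
\begin{equation}\label{eq:V}
\|\V_j(y(t))\|_q\le C_q\big(1+e^{-t/(2T_j)}\V_j(y(0))\big).
\end{equation}
In particular, $\|\V_j\|_q\le C_q$ under any invariant measure of $\mathsf S_j(w)$.

The heart of the construction is the next proposition.

\begin{proposition}\label{prop:induction}
There are constants $c_0,C_0,\rho_0>0$ such that, for $n_0$ large, the following holds for all $j\ge0$.

\textup{(a)} For $|w|\le R$, the system $\mathsf S_j(w)$ has an invariant probability measure $\pi_j^w$, and
\[
\|P^w_{j,t}(y,\cdot)-\pi_j^w\|_{\TV}\le3\V_j(y)\exp(-\ep_{j+1}^2t/\Lambda_j).
\]

\textup{(b)} By symmetry, $\pi_j^w(x)=g_j(|w|)w/|w|$ for a scalar function $g_j$. There is $m_j\in[m_0/2,2m_0]$ such that $g_j(m_j)=m_j$ and
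\[
(g_j(r)-r)(m_j-r)\ge c_0r(m_j-r)^2,\qquad0\le r\le R .
\]

\textup{(c)} Define the symmetric matrix $\Sigma_j(w)$ by
\[
a\cdot\Sigma_j(w)a=2\ep_{j+1}^2\int_0^\infty\Cov_{\pi_j^w}\big(a\cdot x(0),a\cdot x(t)\big)\,\d t .
\]
By symmetry, it is diagonal in the frame $(w,\ii w)$, and $\Sigma_j(0)$ is scalar. We have $\Sigma_j(0)\ge c_0$ and $|\Sigma_j(w)|\le C_0\beta_j^2$ for $|w|\le R$. When $|w|=m_j$, the eigenvalue $\rho_j$ in the direction $\ii w$ lies in $[\rho_0/2,2\rho_0]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
The kernel \eqref{eq:kernel} is completely monotone, and $\ep_j/T_j=N_j^{1/2}T_j^{-3/2}$. As $j\to\infty$, we have $\log N_j\sim j^6$ and $\log T_j\sim\frac27j^7$. For $0\le\alpha<3/2$, it follows that
\[
t^\alpha K(t)\le C\sum_jN_j^{1/2}T_j^{\alpha-3/2}<\infty .
\]

Let $d=2$. With $U$ and $H$ as in the theorem, the potential and memory forces in \eqref{eq:main} add up to
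\[
-\nabla V(x(t))+\int_{-\infty}^tK(t-s)x(s)\,\d s .
\]
Let $\xi_j$ be the $(x,v)$-component of the two-sided stationary solution of $\mathsf S_j(m_je_1)$. For this solution, $z_l(t)=T_l^{-1}\int_{-\infty}^te^{-(t-s)/T_l}x(s)\,\d s$. So $\xi_j$ solves \eqref{eq:main} with an additional force whose $L^q(\P)$-norm is at most $C_q\ep_{j+1}$. By \eqref{eq:V} and Lemma~\ref{lem:limit}, a subsequence converges in law to an invariant measure. By Proposition~\ref{prop:induction}(b) and uniform integrability, its mean position is $m_\infty e_1$ with $m_\infty\ge m_0/2$. Its rotations are invariant measures as well.

For $d>2$, the remaining coordinates decouple. We take the product with an invariant measure for them, which exists by Theorem~\ref{thm:existence}.
\end{proof}

\subsection{Auxiliary results and the case $j=0$}

We use the following quantitative form of Harris' Theorem.

\begin{lemma}\label{lem:harris}
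Let $P_t$ be a Markov semigroup on a Euclidean space. Let $\V\ge1$, $C_*\ge1$ and $\delta\in(0,1]$. Suppose that $P_{t_0}\V\le\frac12\V+C_*$, and that $\|P_{t_0}(y,\cdot)-P_{t_0}(y',\cdot)\|_{\TV}\le1-\delta$ whenever $\V(y)+\V(y')\le8C_*$. Then there is an invariant probability measure $\pi$, and
\[
\|P_t(y,\cdot)-\pi\|_{\TV}\le3\V(y)e^{-\delta t/(6t_0)} .
\]
\end{lemma}

\begin{proof}
We follow \cite{HM}. Let $b=\delta/(4C_*)$ and $s=\V(y)+\V(y')$, and consider the metric $1_{y\ne y'}(1+bs)$. Under a maximal coupling, the expected distance at time $t_0$ is at most $1-\frac\delta2+\frac12bs$ if $s\le8C_*$, and at most $1+\frac34bs$ otherwise. Both bounds are at most $(1-\frac\delta6)(1+bs)$. So $P_{t_0}$ contracts the associated Wasserstein distance. Its fixed point $\pi$ satisfies $\pi(\V)\le2C_*$, and so lies within distance $2\V(y)$ of the point mass at $y$.
\end{proof}

Next, we construct the correctors needed for averaging. Call a function $\f(y,w)$, defined for $|w|\le R$, \emph{admissible at level $j$} if all $\nabla_w^k\f$, $k\ge0$, are jointly continuous and
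\[
|\nabla_w^k\f|\le C_k(\Lambda_j\V_j)^{C_k}.
\]
Products and $w$-derivatives of admissible functions are admissible. When (a) holds at level $j$, we set
\[
\Pi\f(w)=\pi_j^w(\f(\cdot,w)),\qquad\Gc\f(y,w)=\ep_{j+1}^2\int_0^\infty\big[P^w_{j,t}\f(\cdot,w)(y)-\Pi\f(w)\big]\d t .
\]

\begin{lemma}\label{lem:corrector}
Assume \textup{(a)} at level $j$, and let $\f$ be admissible.

1. The functions $\Pi\f$ and $\Gc\f$ are admissible. In particular, $g_j$ and $\Sigma_j$ have $C^2$ norms at most $C\Lambda_j^C$.

2. Suppose that $\f$ vanishes near $|w|=R$, and extend it by zero. Let $(y,z)$ solve $\mathsf S_{j+1}(\bar w)$ with $|\bar w|\le R$, and put $w=z+\ep_{j+2}\bar w/\ep_{j+1}$. Then Dynkin's formula holds for $\Gc\f(y,w)$, with drift
\[
\ep_{j+1}^2(\Pi\f-\f)+\dot w\cdot\nabla_w\Gc\f .
\]
\end{lemma}

\begin{proof}
Write $\ep=\ep_{j+1}$.

1. Let $h_s(w)=P^w_{j,t}\f(\cdot,w)(y)$, where $t=s/\ep^2$. By Girsanov's Theorem,
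\[
h_s(w+a)=\E^w_y\big[\f(y(t),w+a)\exp\big(\ep a\cdot W(t)-\tfrac12|a|^2s\big)\big].
\]
Together with \eqref{eq:V}, this shows that the derivatives of $h_s$ are continuous in $(y,w)$ and that $\|h_s\|_{C^k}\le C(\Lambda_j\V_j)^C(1+s)^{k/2}$. By (a), \eqref{eq:V} and the Cauchy--Schwarz inequality,
\[
\|h_s-\Pi\f\|_{C^0}\le C(\Lambda_j\V_j)^Ce^{-s/(2\Lambda_j)} .
\]
We apply the interpolation inequality
\begin{equation}\label{eq:interp}
\|h\|_{C^k}\le C\|h\|_{C^0}^{1/2}\|h\|_{C^{2k}}^{1/2}
\end{equation}
on the disc $|w|\le R$ to the functions $h_{s+n}-h_{s+n+1}$, and sum over $n\ge0$. The result is $\|h_s-\Pi\f\|_{C^k}\le C(\Lambda_j\V_j)^Ce^{-s/(8\Lambda_j)}$, which proves admissibility. The last assertion follows from $g_j(r)=\Pi x_1(re_1)$ and $a\cdot\Sigma_ja=2\Pi[(a\cdot x)\,\Gc(a\cdot x)]$.

2. Let $\psi=\Gc\f$. We cut time into steps $[t,t+\delta]$, and in each step change first $y$ and then $w$. The increments $\psi(y(t+\delta),w(t+\delta))-\psi(y(t+\delta),w(t))$ have a sum that converges in $L^1(\P)$ to $\int\dot w\cdot\nabla_w\psi$ as $\delta\to0$.

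For the other increments, we condition on the state at time $t$. The force $\ep w$ varies by $O(\delta)$ during the step. By Girsanov's Theorem and Pinsker's inequality, the law of $y(t+\delta)$ is within $O(\delta^{3/2})$ of $P_{j,\delta}^{w(t)}(y(t),\cdot)$ in total variation. By H\"older's inequality and \eqref{eq:V}, the conditional mean of $\psi(y(t+\delta),w(t))-\psi(y(t),w(t))$ is thus
\[
\ep^2\int_0^\delta\big(\Pi\f-P^{w(t)}_{j,s}\f\big)\d s+O(\delta^{5/4}).
\]
Here $j$ and $n_0$ are fixed, and the implied constants are polynomial in $\V_{j+1}$. Summing and letting $\delta\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction} for $j=0$]
The system $\mathsf S_0(w)$ does not depend on $n_0$. By \eqref{eq:V}, the Lyapunov condition of Lemma~\ref{lem:harris} holds for some $t_0\ge1$. Take two points with $\V_0\le8C_*$. We glue one of them, by a cubic polynomial as in Section~\ref{sec:eu}, to the solution started at the other. The additional force is bounded in $L^2(\P)$, uniformly in the two points and in $|w|\le R$. Then \eqref{eq:G1} gives the second condition of Lemma~\ref{lem:harris}, and (a) follows for large $n_0$. Part (b) follows from the choice of $\ep_1$, since $g_0(r)=F_0(\ep_1r)$.

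For (c), $\Sigma_0$ is continuous by Lemma~\ref{lem:corrector}, so it suffices to show that it is positive definite. Let $a\ne0$ and $\phi=\ep_1^{-2}\Gc(a\cdot x)$. This function is smooth in $(x,v)$ by H\"ormander's Theorem, and the generator maps it to $-a\cdot(x-\pi_0^w(x))$. By It\^o's formula, $a\cdot\Sigma_0a=\ep_1^2\pi_0^w(|\nabla_v\phi|^2)$. If this vanished, $\phi$ would not depend on $v$. We would then have $v\cdot\nabla_x\phi=-a\cdot(x-\pi_0^w(x))$ identically, which is false at $v=0$.
\end{proof}

\subsection{The induction step}

We now assume Proposition~\ref{prop:induction} at level $j$, and study $\mathsf S_{j+1}(\bar w)$ for $|\bar w|\le R$. Its state is $(y,z)$, where $z=z_{j+1}$, and its generator is denoted by $\Lc$. We drop the index $j$ from $g,m,\rho,\Sigma$, and the index $j+1$ from $\ep,\beta,\Lambda,N,T,M,\V$. Put
\[
u=\beta\bar w,\qquad w=z+u/N=re^{\ii\vt},\qquad S=NT=M^2=\beta^2/\ep_{j+2}^2 .
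\]
Thus $y$ is driven by the force $\ep w$, and $T\dot w=x-w+u/N$. As we will see, $r$ relaxes on the time scale $T$ and $\vt$ on the time scale $S$.

We write $X\prec Y$ if $X\le C\Lambda^CY$. Then $e^{C\beta^2}\prec1$ and $\log N\prec1$, while $X\prec N^{-c}$ implies $X\le N^{-c/2}$ for large $n_0$.

Let $\f(w)$ be smooth, and constant outside a compact subset of $\{|w|<R\}$. Define
\[
\f_1=\Gc x\cdot\nabla\f,\qquad\f_2=\Gc\big[(x-w)\cdot\nabla_w\f_1\big],\qquad\widetilde\f=\f+N^{-1}\f_1+N^{-2}\f_2 .
\]
Since $\ep^2T=N$, Lemma~\ref{lem:corrector} gives
\begin{align*}
T\Lc\widetilde\f={}&(\Pi x-w)\cdot\nabla\f+N^{-1}\big(u\cdot\nabla\f+\Pi[(x-w)\cdot\nabla_w\f_1]\big)\\
&+N^{-2}\big(u\cdot\nabla_w\f_1+T\dot w\cdot\nabla_w\f_2\big).
\end{align*}
The operators $\Pi$ and $\Gc$ commute with multiplication by functions of $w$, and $\Pi\Gc=0$. The vector field $\Pi[((x-w)\cdot\nabla_w)\Gc x]$ is $O(2)$-covariant. It is therefore radial, with a component $b(r)$ satisfying $|b|\prec1$. We arrive at the expansion
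\begin{equation}\label{eq:expand}
T\Lc\widetilde\f=(g(r)-r)\partial_r\f+\frac1N\Big[\tfrac12\Sigma(w):\nabla^2\f+b(r)\partial_r\f+u\cdot\nabla\f\Big]+\mathcal R,
\end{equation}
where
\begin{equation}\label{eq:rem}
|\mathcal R|\prec N^{-2}\V^C\|\f\|_{C^3},\qquad|\widetilde\f-\f|\prec\V^C\big(N^{-1}\|\f\|_{C^1}+N^{-2}\|\f\|_{C^2}\big).
\end{equation}

The next three lemmas concern the radius, the mixing time and the angle, in that order.

\begin{lemma}\label{lem:radial}
Suppose that the initial law satisfies $\|\V\|_q\le C_q$ for all $q$. Let $\bar\P$ be the law of the state at an independent uniform time in $[0,S]$. Then
\begin{equation}\label{eq:radial}
\begin{gathered}
\bar\P(r\ge R-1)\prec N^{-1},\qquad\bar\E\big[r^2(r-m)^2;\,r\le R-1\big]\le C\beta^2N^{-1},\\
\bar\P(r\le m/2)\prec N^{-1/2}.
\end{gathered}
\end{equation}
If the initial law is invariant, then also $\bar\P(m/4\le|r-m|\le m/2)\prec N^{-2}$.
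\end{lemma}

\begin{proof}
By Dynkin's formula, $\bar\E[T\Lc\psi]$ equals $N^{-1}$ times the change of $\E\psi$ over $[0,S]$. We apply this to four test functions, using \eqref{eq:V} to bound the moments of $\V$.

1. Let $\phi(0)=0$, and let $\phi'$ increase smoothly from $0$ on $[0,(R-2)^2]$ to $1$ on $[(R-1)^2,\infty)$. Take $\psi=\phi(r^2)+T^{-1}\phi'(r^2)\Wc_j$. By \eqref{eq:param}, $(1+M_j)/T\prec1/N$. Moreover, $2Tw\cdot\dot w\le|x|^2-\frac34r^2+1$. So \eqref{eq:W} gives
\[
T\Lc\psi\le\phi'(r^2)\big(C_1+1-\tfrac14r^2\big)+C\Lambda^C\V^3/N\le-1_{r\ge R-1}+C\Lambda^C\V^3/N .
\]
This proves the first bound.

2. Let $\f$ be radial with $\partial_r\f=r(r^2-m^2)\chi(r)$. Here $\chi$ is a smooth cutoff that equals $1$ on $[0,R-1]$ and vanishes near $R$ and beyond. By (b), the first term of \eqref{eq:expand} is at most $-cr^2(r-m)^2\chi$. By Young's inequality, half of it absorbs $N^{-1}b\,\partial_r\f$, up to an error $\prec N^{-2}$. By (c), the other two terms in the bracket are at most $C\beta^2$. Taking $\psi=\widetilde\f$ proves the second bound.

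3. Let $\f$ be radial with $\partial_r\f=r(r^2+N^{-1})^{-1}\chi(r)$, where now $\chi=1$ on $[0,m/2]$ and $\chi=0$ beyond $3m/4$. We may take $|\f|\le C\log N$, and then $\|\f\|_{C^k}\le CN^{k/2}$ for $k=1,2,3$. Furthermore, $|\nabla^2\f|\le C(r^2+N^{-1})^{-1}$ and $|\Sigma(w)-\Sigma(0)|\prec r$. Hence, up to an error $\prec N^{-1/2}\V^C$, the right-hand side of \eqref{eq:expand} is nonnegative for $r>m/2$. Up to the same error, for $r\le m/2$ it equals
\[
(g(r)-r)\partial_r\f+\frac1{2N}\Sigma(0):\nabla^2\f\ge c\,\frac{Nr^2}{1+Nr^2}+\frac{c_0}{(1+Nr^2)^2}\ge c .
\]
This proves the third bound.

4. Let $\f$ be radial with $\partial_r\f=(r-m)\chi(r)$. Here $\chi=1$ on $\{m/4\le|r-m|\le m/2\}$, and $\chi$ is supported in $\{m/8\le|r-m|\le3m/4\}$. The bracket in \eqref{eq:expand} vanishes off the latter set, which has probability $\prec N^{-1}$ by part 2. In the invariant case $\bar\E[\Lc\widetilde\f]=0$, and the last bound follows.
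\end{proof}

\begin{lemma}\label{lem:mix}
Assertion \textup{(a)} holds at level $j+1$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, the Lyapunov condition of Lemma~\ref{lem:harris} holds with $t_0=4S$ and a constant $C_*$. We will verify the second condition with $\delta=e^{-C\beta^2}$. This suffices, because $S=\beta^2/\ep_{j+2}^2$ and $24\beta^2e^{C\beta^2}\le\Lambda$. We couple two solutions $(y,z)$ and $(y',z')$, started in $\{\V\le8C_*\}$, in three stages.

\smallskip
\emph{Stage 1: the radii.} Let $\mathcal K=\{\V\le A,\ |r-m|\le A\beta N^{-1/2}\}$. By \eqref{eq:V} and \eqref{eq:radial}, for a large constant $A$ we have $\bar\P(\mathcal K^c)\le1/8$ for both solutions. So there is a deterministic time $t_1\le S$ at which both lie in $\mathcal K$ with probability at least $1/2$.

\smallskip
\emph{Stage 2: the fast variables.} We start in $\mathcal K$ and run for the time $t_2=N^{1/4}/\ep^2=TN^{-3/4}$. During this time, $\|w(t)-w(0)\|_2\le CN^{-3/4}$. With $w_*=me^{\ii\vt(0)}$, it follows that
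\[
\ep^2\,\E\int_0^{t_2}|w(t)-w_*|^2\,\d t\le C\beta^2N^{-3/4}=o(1).
\]
By Girsanov's Theorem, Pinsker's inequality and (a) at level $j$, the law of $y(t_2)$ is within $o(1)$ of $\pi_j^{w_*}$ in total variation. The two measures $\pi_j^{w_*}$ obtained from the two solutions differ by a rotation, through an angle $\phi_0\in[-\pi,\pi]$. We can therefore couple them so that, with probability at least $1/2$, at the end of this stage
\begin{equation}\label{eq:stage2}
y'=e^{\ii\phi_0}y,\qquad|z'-e^{\ii\phi_0}z|\le C\beta N^{-1/2},\qquad\V(y,z)\le C .
\end{equation}

\smallskip
\emph{Stage 3: the angle.} We restart the clock at two states satisfying \eqref{eq:stage2}, and undo the rotation slowly, as in arguments of Mermin--Wagner type \cite{Pfister}. Let $\phi(t)$ be smooth, equal to $\phi_0$ near $0$ and to $0$ on $[S,\infty)$, with $|\dot\phi|+|\ddot\phi|\le C/S$. From the first solution we define
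\[
\tilde x=e^{\ii\phi}x,\qquad\tilde v=\dot{\tilde x},\qquad T_l\dot{\tilde z}_l=\tilde x-\tilde z_l\quad(l\le j+1),
\]
with the second state as initial condition. The differences $d_l=\tilde z_l-e^{\ii\phi}z_l$ satisfy
\[
\dot d_l=-d_l/T_l-\ii\dot\phi\,e^{\ii\phi}z_l ,
\]
and $d_l(0)=0$ for $l\le j$. The new process solves $\mathsf S_{j+1}(\bar w)$, driven by the Brownian motion $\int e^{\ii\phi}\d W$, with an additional force
\[
|\Delta|\le2R\ep_{j+2}+\frac CS(|x|+|v|)+\sum_{l\le j+1}\ep_l|d_l| .
\]
We have $\|z_l(t)\|_q\le|z_l(0)|+C_q$ and $\sum_lM_l(|z_l(0)|+1)\le CM$. Since $\ep N^{-1/2}=T^{-1/2}$ and $S=M^2$, we obtain
\[
\|\Delta(t)\|_2\le C\beta S^{-1/2}+C\beta T^{-1/2}e^{-t/T},\qquad\text{so that}\qquad\E\int_0^{2S}|\Delta|^2\le C\beta^2 .
\]
At time $2S$, we have $(\tilde x,\tilde v)=(x,v)$ and $\|d_l(2S)\|_q\le C_q2^je^{-N}$.

We remove this last discrepancy by putting $\tilde x(2S+s)=x(2S+s)+\eta(s)$ for $s\in[0,1]$. With $n=j+1$, we take
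\[
\eta=\sum_{l\le n}c_l\prod_{k\le n,\,k\ne l}(1+T_k\partial_s)\zeta,\qquad\zeta(s)=s^{n+1}(1-s)^{n+1}.
\]
Both $\eta$ and $\dot\eta$ vanish at $0$ and at $1$. Integration by parts gives
\[
\int_0^1e^{s/T_l}\eta\,\d s=c_l\prod_{k\ne l}\Big(1-\frac{T_k}{T_l}\Big)\int_0^1e^{s/T_l}\zeta\,\d s .
\]
We choose $c_l\in\rbb^2$ so that this equals $-T_ld_l(2S)$, which makes $d_l(2S+1)=0$. Since $|1-T_k/T_l|\ge1/2$, we have $\|\eta\|_{C^2}\le(CnT)^{Cn}\max_l|d_l(2S)|$. As $\log T\le C(n_0+n)^7$, this is $o(1)$ in every $L^q(\P)$. The additional force on this last interval is
\[
\ddot\eta+\dot\eta+\nabla V(x+\eta)-\nabla V(x)-\sum_l\ep_ld_l,
\]
so it is bounded by a constant in $L^2(\P)$.

The new process starts at the second state and coincides with the first solution at time $2S+1$. We apply \eqref{eq:G1} with $D$ a large multiple of $\beta^2$. At time $2S+1$, the law of the first solution is then at most $e^D$ times the law of the second, plus $1/2$. Their total variation distance is thus at most $1-\frac12e^{-D}$.

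\smallskip
Since $t_1+t_2+2S+1\le4S$, the three stages give $\delta=\frac18e^{-D}$.
\end{proof}

To describe the angle, let $\mathrm I_0$ be the modified Bessel function. For $s\ge0$, set
\[
\mathsf p_s(\vt)=\frac{e^{s\cos\vt}}{2\pi\mathrm I_0(s)},\qquad\mathsf B(s)=\int_{-\pi}^\pi\cos\vt\,\mathsf p_s\,\d\vt .
\]
Let $h_1=\cos\vt-\mathsf B(s)$ and $h_2=\sin\vt$. For $k=1,2$, let $\psi_k$ be the periodic solution of $-(\mathsf p_s\psi_k')'=h_k\mathsf p_s$ with $\psi_k(0)=0$, and put
\[
\sigma_k(s)=\int h_k\psi_k\,\mathsf p_s=\int(\psi_k')^2\,\mathsf p_s .
\]
The function $\psi_1$ is even, and $\mathsf p_s\psi_1'(\vt)=\int_\vt^\pi h_1\mathsf p_s$. Since $\mathsf p_s$ is nonincreasing on $[0,\pi]$, we get $|\psi_1'|\le2\pi$. Direct integration gives $s\psi_2'=1-e^{-s\cos\vt}/\mathrm I_0(s)$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_1(s)\le4\pi^2,\qquad\sigma_2(s)=\frac{1-\mathrm I_0(s)^{-2}}{s^2}\le C,\qquad\sigma_2(0)=\tfrac12 .
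\end{equation}

\begin{lemma}\label{lem:angle}
Let $L=2m\beta/\rho$ and $\bar w=\bar re_1$, where $0\le\bar r\le R$. Then, for $k=1,2$,
\[
|g_{j+1}(\bar r)-m\mathsf B(L\bar r)|\prec N^{-1/4},\qquad\big|e_k\cdot\Sigma_{j+1}(\bar w)e_k-\rho m^2L^2\sigma_k(L\bar r)\big|\prec N^{-1/4}.
\]
\end{lemma}

\begin{proof}
We work with the stationary solution, and put $s=L\bar r$. The integral $\int_0^t(x-z)=T(z(t)-z(0))$ is bounded in $L^2(\P)$. So $x$ and $z$ have the same mean and the same asymptotic covariance matrix, and we may use $z$ in the definitions of $g_{j+1}$ and $\Sigma_{j+1}$. By \eqref{eq:radial} and \eqref{eq:V},
\begin{equation}\label{eq:circle}
\|r-m\|_2+\|z-me^{\ii\vt}\|_2\prec N^{-1/4}.
\end{equation}

Let $\psi=(2m^3/\rho)\psi_k$. As $e^{-C\beta}\le\mathsf p_s\le e^{C\beta}$, we have $\|\psi\|_{C^3}\prec1$. We apply \eqref{eq:expand} to $\f=\chi(r)\psi(\vt)$, where $\chi=1$ for $|r-m|\le m/4$ and $\chi=0$ for $|r-m|\ge m/2$. The bracket in \eqref{eq:expand} has Lipschitz constant $\prec1$. Since $\Sigma$ is diagonal in the polar frame, its value on the circle $r=m$ is
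\[
\frac{\rho}{2m^2}\psi''-\frac{\beta\bar r}{m}\sin\vt\,\psi'=\frac\rho{2m^2}\big(\psi''-s\sin\vt\,\psi'\big)=-mh_k(\vt).
\]
By the last assertion of Lemma~\ref{lem:radial}, $\|N(g(r)-r)\partial_r\f\|_{3/2}\prec N\cdot N^{-4/3}$. Multiplying \eqref{eq:expand} by $N$, and using \eqref{eq:rem} and \eqref{eq:circle}, we find
\begin{equation}\label{eq:poisson}
\|S\Lc\widetilde\f+mh_k(\vt)\|_{3/2}\prec N^{-1/4},\qquad\|\widetilde\f-\psi(\vt)\|_2\prec N^{-1/4}.
\end{equation}
The same argument applies with $h-\int h\,\mathsf p_s$ in place of $h_k$, for any smooth periodic $h$. Since $\E\Lc\widetilde\f=0$, it shows that
\begin{equation}\label{eq:vonmises}
\Big|\E h(\vt)-\int h\,\mathsf p_s\Big|\prec N^{-1/4}\|h\|_{C^1}.
\end{equation}
Taking $h=\cos$ and using \eqref{eq:circle} proves the first claim.

Let $Z=e_k\cdot(z-\E z)$. By \eqref{eq:circle}--\eqref{eq:vonmises}, we can write $Z=-S\Lc\widetilde\f+\mathcal E$, where $\|\mathcal E\|_{3/2}\prec N^{-1/4}$ and $|\mathcal E|\prec N\V^C$. Dynkin's formula and Lemma~\ref{lem:mix} give
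\[
\int_0^\infty\Cov(Z(0),Z(t))\,\d t=S\,\E[Z\widetilde\f]+\int_0^\infty\Cov(Z(0),\mathcal E(t))\,\d t .
\]
In absolute value, the last integrand is $\prec N^{-1/4}$ by H\"older's inequality. By Lemma~\ref{lem:mix}, it is also $\prec Ne^{-t/(2\Lambda S)}$. Splitting at $t=4\Lambda S\log N$, we see that its integral is $\prec SN^{-1/4}$. By \eqref{eq:circle}--\eqref{eq:vonmises} again,
\[
\big|\E[Z\widetilde\f]-(2m^4/\rho)\sigma_k(s)\big|\prec N^{-1/4}.
\]
Multiplying by $2\ep_{j+2}^2=2\beta^2/S$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
We have treated $j=0$, and Lemma~\ref{lem:mix} gives (a) at level $j+1$. Note that $L/\beta$ is bounded above and below in terms of $m_0$ and $\rho_0$ only.

We turn to (b). By Lemma~\ref{lem:corrector} at level $j+1$, we have $\|g_{j+1}\|_{C^2}\prec1$. Lemma~\ref{lem:angle} and \eqref{eq:interp} then yield
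\[
\|g_{j+1}-m\mathsf B(L\,\cdot)\|_{C^1[0,R]}\prec N^{-1/8},
\]
and both functions vanish at $0$. The derivative $\mathsf B'(s)$ is the variance of $\cos\vt$ under $\mathsf p_s$. So $\mathsf B$ is increasing and $\mathsf B'(0)=\frac12$. By Laplace's method, $1-\mathsf B(s)\le C/s$ and $\mathsf B'(s)\le C/s^2$. For large $n_0$, it follows that $m\mathsf B(Lr)\ge\frac32r$ on $[0,m/2]$, and hence
\[
g_{j+1}(r)\ge\tfrac54r\ \text{ on }[0,m/2],\qquad|g_{j+1}'|\le\tfrac12\ \text{ and }\ |g_{j+1}-m|\le C/\beta\ \text{ on }[m/2,R].
\]
Thus $g_{j+1}$ has a unique fixed point $m_{j+1}$ in $(0,R]$, and $|m_{j+1}-m|\le C/\beta$. The inequality in (b) holds provided $c_0\le1/(4R)$.

For (c), Lemma~\ref{lem:angle} and \eqref{eq:sigma} give $\Sigma_{j+1}(0)\ge1$ and $|\Sigma_{j+1}|\le C_0\beta^2$ for large $n_0$, with $C_0$ depending only on $m_0$ and $\rho_0$. In particular, $c_0$ and $C_0$ can be fixed before the induction begins. The same two results give
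\[
\Big|\rho_{j+1}-\rho\,\frac{m^2}{m_{j+1}^2}\big(1-\mathrm I_0(Lm_{j+1})^{-2}\big)\Big|\prec N^{-1/4}.
\]
Every step of the induction therefore satisfies
\[
|m_{j+1}-m_j|+|\rho_{j+1}-\rho_j|\le C/\beta_{j+1}.
\]
Since $\sum_{j\ge1}1/\beta_j\le1/n_0$, the numbers $m_{j+1}$ and $\rho_{j+1}$ remain in the required intervals when $n_0$ is large. This closes the induction.
\end{proof}

\appendix

\section{Well-posedness and change of measure}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Fix $\xi_0\in\Cc_K$. Until $\xi$ leaves a given ball, the drift of $v$ is a bounded progressively measurable functional of $v$. By Girsanov's Theorem, the stopped equation has a weak solution. Its law is unique and depends measurably on $\xi_0$. These laws are consistent as the ball grows, and Lemma~\ref{lem:moment} excludes explosion. Since $K_*$ is bounded and nonincreasing, the shifted past remains in $\Cc_K$. Given the path up to time $t$, the future solves \eqref{eq:main} with that past. Uniqueness in law then yields the Markov property.
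\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
Let $\sigma=T\wedge\inf\{t:\int_0^t|\Delta|^2>D\}$, so that $\P(\sigma<T)=\eta$. By Novikov's criterion,
\[
Z=\exp\Big(-\int_0^\sigma\Delta\cdot\d W-\frac12\int_0^\sigma|\Delta|^2\,\d t\Big)
\]
is the density of a probability measure $\widetilde\P$. Under $\widetilde\P$, the process $\xi$ solves \eqref{eq:main} up to time $\sigma$. We continue it after $\sigma$ by the dynamics \eqref{eq:main} and use uniqueness in law. For $A\in\F_{(-\infty,T]}$, this gives
\[
\widetilde\P(\xi\in A,\ \sigma=T)\le\Gamma(A)\le\widetilde\P(\xi\in A\text{ or }\sigma<T).
\]
A continuous martingale that starts at zero and has quadratic variation at most $D$ exceeds $D/2$ with probability at most $e^{-D/8}$. Hence $\P(Z<e^{-D})\le e^{-D/8}$ and $\widetilde\P(Z>e^D)\le e^{-D/8}$. In other words,
\[
\P\le e^D\widetilde\P+e^{-D/8}\quad\text{and}\quad\widetilde\P\le e^D\P+e^{-D/8}.
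\]
Combining the last two displays gives \eqref{eq:G1} and \eqref{eq:G2}. Only existence and uniqueness in law were used, so the lemma also holds for the systems \eqref{eq:Sj}.
\end{proof}

\end{document}
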